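\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Char}{char}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
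\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ho}{\mathrm H}
\newcommand{\Hon}{\mathrm H^1}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\V}{\mathcal V}
\newcommand{\Tr}{\mathsf T}
\newcommand{\Th}{\Theta}
\newcommand{\vt}{\vartheta}
\newcommand{\di}{\Diamond}
\newcommand{\bv}{{\breve v}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The period-index problem for a reductive group]
{The period-index problem for a reductive group\\ over a local or global field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a local or global field $K$, and let $F/K$ be a Galois extension of degree $\vt$ splitting the algebraic fundamental group of $G$. Borovoi and Reichstein proved that the index of a class $\xi\in\Hon(K,G)$ divides a power of its period, and asked for the least exponent.

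For every $F/K$ and every $n$, we determine the largest possible index of a class of period $n$. We show that $(\ind(\xi)/\per(\xi))^2$ divides $\vt$, and over a global field we find all triples $(\vt,\per(\xi),\ind(\xi))$ that occur. We also give exact formulas for the index, which reduce the determination of the least exponent for a given $G$ to a finite computation. Over a number field, the largest exponent needed for groups of rank at most $r$ is $\log_2r+O(\log\log r)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a non-archimedean local field or a global field, and let $G$ be a (connected) reductive $K$-group. Borovoi and Reichstein \cite{BR} equipped the pointed set $\Hon(K,G)$ with a power operation $\xi\mapsto\xi^{\di n}$. The \emph{period} $\per(\xi)$ of a class $\xi$ is the least $n\ge1$ with $\xi^{\di n}=1$. Its \emph{index} $\ind(\xi)$ is the greatest common divisor of the degrees of the finite extensions of $K$ over which $\xi$ becomes trivial. For $G=\PGL_n$ these are the usual invariants of a central simple algebra, and they are equal. In general, $\per(\xi)$ divides $\ind(\xi)$, and $\ind(\xi)$ divides a power of $\per(\xi)$; see \cite[Theorems 1.5 and 1.11]{BR}. The following problem was left open.

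\begin{question}[{\cite[Question 1.13]{BR}}]\label{q:main}
Find $d(G)$, the least integer $d\ge1$ for which $\ind(\xi)\mid\per(\xi)^d$ holds on all of $\Hon(K,G)$.
\end{question}

Let $M=\pi_1^{\rm alg}(G)$ be the algebraic fundamental group. Fix a finite Galois extension $F/K$ that \emph{splits} $M$, in the sense that $\Gal(K^s/F)$ acts trivially on $M$. Put $\Th=\Gal(F/K)$ and $\vt=\#\Th$. We write $\vt(G)$ for the degree of the smallest such extension. The bounds of \cite[Corollary 11.4 and Remark 13.5]{BR} are
\begin{equation}\label{e:old}
d(G)\le \lfloor\log_2\vt\rfloor+1\quad(K\text{ local}),\qquad
d(G)\le {\rm gen}(M)\cdot\vt+\lfloor\log_2\vt\rfloor+1\quad(K\text{ global}),
\end{equation}
where ${\rm gen}(M)$ is the least number of generators of the abelian group $M$. It is also shown there that $d(G)=1$ when $\vt=1$, that $d(T)\le\dim T$ for a nontrivial torus $T$, and that $d(T)\ge2$ for certain tori of dimension $6$; see \cite[Theorem 1.8, Proposition 13.2, Theorem 1.10]{BR} and \cite{B24}. We know of no better bounds in the literature.

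Our first theorem gives the optimal bound for each extension $F/K$ and each value of the period. If $K$ is local, we set
\[
\delta(F/K)=\text{the largest divisor of }\ \#\Th/\exp(\Th)\ \text{ prime to the residue characteristic},
\]
where $\exp(\Th)$ is the exponent of $\Th$. If $K$ is global, we let $\delta(F/K)$ be the least common multiple of the numbers $\delta(F_v/K_v)$ over the finite places $v$ of $K$, where $F_v$ is a completion of $F$ above $v$. Only ramified places contribute. As in \cite{BR}, we write $\cp(n,a)$ for the largest divisor of $a$ all of whose prime factors divide $n$.

\begin{theorem}[Theorem \ref{t:delta} and Proposition \ref{p:sharp}]\label{t:A}
If $F$ splits $M$ and $\xi\in\Hon(K,G)$ has period $n$, then
\[
\ind(\xi)\ \big|\ n\cdot\cp\big(n,\delta(F/K)\big).
\]
For every finite Galois extension $F/K$ and every $n$, equality holds for some class of period $n$ in $\Hon(K,R_{F/K}\PGL_n)$.
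\end{theorem}

\begin{corollary}[Corollary \ref{c:equal}]
We have $\per(\xi)=\ind(\xi)$ if the Sylow subgroups of $\Th$ are cyclic, in particular if $G$ is absolutely almost simple. For arbitrary $G$ over a global field, the same equality holds on the Tate--Shafarevich kernel.
\end{corollary}

Next we give the optimal bound in terms of $\vt$ alone. It is realized by a single splitting field.

\begin{theorem}[Theorem \ref{t:field} and Proposition \ref{p:triples}]\label{t:B}\
\begin{enumerate}
\item[\rm(a)] A class $\xi$ of period $n$ is split by a separable extension of degree $ns$, where $s^2\mid\vt$ and every prime factor of $s$ divides $n$. In particular,
\[\big(\ind(\xi)/\per(\xi)\big)^2\ \big|\ \vt.\]
\item[\rm(b)] Let $K$ be global. Given positive integers $\vt$, $s$ and $n\ge2$, there exist a reductive $K$-group $G$ with $\vt(G)=\vt$ and a class in $\Hon(K,G)$ of period $n$ and index $ns$ if and only if $s^2\mid\vt$ and every prime factor of $s$ divides $n$ and differs from $\Char K$.
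\end{enumerate}
\end{theorem}

This gives the following replacement for both bounds in \eqref{e:old}. For the assertions on sharpness, take $n$ prime in Theorem \ref{t:B}(b), and see Example \ref{ex:local}.

\begin{corollary}\label{c:d}
We have
\[
d(G)\ \le\ 1+\max_{p}\big\lfloor\tfrac12\ord_p\vt\big\rfloor\ \le\ 1+\big\lfloor\tfrac12\log_2\vt\big\rfloor .
\]
Over any number field, the first bound is attained for every $\vt$. Over any local field of odd residue characteristic, it is attained whenever $\vt$ is a power of $4$.
\end{corollary}

To answer Question \ref{q:main} for an individual group, we compute the index exactly. Lemma \ref{l:sylow} reduces this to the case where $\#\Th$ and $\per(\xi)$ are powers of one prime. Over a local field, $\Hon(K,G)$ is identified with the finite group $M_{\Th,\Tors}$ of torsion coinvariants, and the result is as follows.

\begin{theorem}[Theorem \ref{t:local}]\label{t:C}
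Let $K$ be local, and suppose that $\#\Th$ and $\per(\xi)$ are powers of a prime $p$. For a subgroup $C\subseteq\Th$, let $k_C$ be the order of the transfer of $\xi$ to $M_C$. If $p$ is the residue characteristic or $\Th$ is cyclic, then $\ind(\xi)=\per(\xi)$. Otherwise
\[
\ind(\xi)=\min\big\{\,[\Th:C]\cdot k_C\ \big|\ C\text{ is cyclic or }k_C=1\,\big\}.
\]
\end{theorem}

Over a global field, the index can exceed the least common multiple of the period and the local indices; see Example \ref{ex:lcm}. In Theorem \ref{t:global} we express it as the least positive $m$ for which an explicit finite system of linear equations and congruences has a solution. Although $\Hon(K,G)$ is usually infinite, only finitely many classes have to be examined.

\begin{theorem}[Theorem \ref{t:finite}]\label{t:D}
Let $K$ be global. There is an explicit finite subset $\Hon_S\subseteq\Hon(K,G)$ such that $d(G)$ is the least $d\ge1$ for which $\ind(\xi)\mid\per(\xi)^d$ holds on $\Hon_S$.
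\end{theorem}

Finally, we determine how the exponent grows with the (absolute) rank.

\begin{theorem}[Theorems \ref{t:rank-up} and \ref{t:rank-down}]\label{t:E}
Let $p\in\{2,3\}$ be the least prime different from the residue characteristic if $K$ is local, and from $\Char K$ if $K$ is global. Let $d_K(r)$ be the maximum of $d(G)$ over the reductive $K$-groups of rank at most $r$. There is a constant $c_K$ such that for all large $r$,
\[
\log_pr-2\log_p\log_pr-c_K\ \le\ d_K(r)\ \le\ \log_pr+1 .
\]
The same holds if the maximum is taken over tori only, or over semisimple groups only.
\end{theorem}

We have not determined the second-order term of $d_K(r)$.

The proofs rest on the description of $\Hon(K,G)$ in terms of $M$ due to Borovoi and Kaletha \cite{BK}, which extends work of Tate \cite{Tate} and Kottwitz \cite{Ko}. The groups $R_{F/K}\PGL_n$ and their tori were used by Gordon-Sarney and Suresh \cite{GS} in their counterexamples to Totaro's question. Over number fields, the existence of zero-cycles of a given degree on a $G$-torsor is known to be controlled by the Brauer--Manin obstruction; see Liang \cite{Liang} and Linh and Wang \cite{LW}. We do not use these results, but we borrow from this subject the device of approximating local zero-cycles by a field linearly disjoint from $F$.

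The plan is as follows. Section \ref{s:prelim} contains a criterion for a field to split a class. We prove Theorem \ref{t:B}(a) in Section \ref{s:field}. After a reduction in Section \ref{s:sylow}, we compute the index in Sections \ref{s:local} and \ref{s:global}. Theorems \ref{t:A} and \ref{t:B}(b) are deduced in Section \ref{s:optimal}, and Theorem \ref{t:E} in Section \ref{s:rank}.

\subsection*{Notation}
All finite field extensions are taken to be separable; this does not change the index \cite[Remark 8.2]{BR}. For a positive integer $a$ and a prime $p$, we write $a_p$ for the $p$-part of $a$. Thus $(\#\Th/\exp\Th)_p$ is the least index of a cyclic subgroup in a Sylow $p$-subgroup of $\Th$. For a $\Th$-module $N$ and a subgroup $C$, the transfer $\Tr_{\Th/C}\colon N_\Th\to N_C$ is induced by $x\mapsto\sum_{g\in C\backslash\Th}gx$.

When $K$ is global, $\V_F$ is the set of places of $F$, and $S_F$ is the set of those lying over a set $S$ of places of $K$. Over each place $v$ of $K$ we fix a place $\bv$ of $F$, with completion $F_v$ and decomposition group $\Th_v$. The images of $\xi$ in $\Hon(L,G)$ and $\Hon(K_v,G)$ are denoted by $\xi_L$ and $\xi_v$.

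\section{The fundamental group and the restriction map}\label{s:prelim}

In this section we recall what we need from \cite{BR} and \cite{BK}, and deduce a splitting criterion.

By \cite[Sections 6 and 8]{BR}, the power operation commutes with restriction and localization, it satisfies $(\xi^{\di a})^{\di b}=\xi^{\di ab}$, and $\xi^{\di m}=1$ if and only if $\per(\xi)\mid m$. Over $\R$, the class $\xi^{\di m}$ is $\xi$ for odd $m$ and $1$ for even $m$. Note also that $\ind(\xi_{K'})$ divides $\ind(\xi)$ for any field $K'\supseteq K$: if $L$ splits $\xi$, then all factors of $L\otimes_KK'$ split $\xi_{K'}$.

Let $Y$ be a non-empty $\Th$-set. Write $M[Y]=M\otimes\Z[Y]$, let $M[Y]_0$ be the kernel of the sum map $M[Y]\to M$, and put
\[A(Y)=(M[Y]_0)_\Th .\]
We have an exact sequence
\[
\Ho_1(\Th,M[Y])\longrightarrow\Ho_1(\Th,M)\xrightarrow{\ \partial_Y\ }A(Y)\longrightarrow M[Y]_\Th=\bigoplus_{y}M_{\Th_y},
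\]
where $y$ runs over representatives of the orbits. We call the images of an element of $A(Y)$ in the groups $M_{\Th_y}$ its \emph{components}, and we call the element \emph{locally trivial} if they all vanish. By Shapiro's lemma,
\begin{equation}\label{e:ker}
\ker\partial_Y=\sum_{y\in Y}{\rm im}\big[\Ho_1(\Th_y,M)\to\Ho_1(\Th,M)\big].
\end{equation}
A $\Th$-homomorphism $z\colon\Z[Y]\to\Z[Y']$ has \emph{degree $m$} if it multiplies the sum of the coefficients by $m$. It then induces a map $z_*\colon A(Y)\to A(Y')$, additive in $z$, and
\begin{equation}\label{e:degree}
z_*\circ\partial_Y=m\cdot\partial_{Y'} .
\end{equation}

\begin{lemma}\label{l:inj}
Let $f\colon Y\to Y'$ be a map of $\Th$-sets. If the stabilizer of each point of $Y'$ fixes a point of $Y$, then $f_*$ is injective on the locally trivial elements of $A(Y)$.
\end{lemma}

\begin{proof}
These elements form the image of $\partial_Y$. We have $f_*\partial_Y=\partial_{Y'}$ by \eqref{e:degree}, and $\ker\partial_{Y'}\subseteq\ker\partial_Y$ by \eqref{e:ker}.
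\end{proof}

\begin{theorem}[Borovoi and Kaletha]\label{t:BK}\
\begin{enumerate}
\item[\rm(i)] If $K$ is local, there is a canonical bijection of pointed sets $\alpha\colon\Hon(K,G)\to M_{\Th,\Tors}$.
\item[\rm(ii)] If $K$ is global, there are canonical maps of pointed sets
\[\alpha\colon\Hon(K,G)\to A(\V_F)_\Tors\quad\text{and}\quad\alpha\colon\Hon(K_v,G)\to M_{\Th_v,\Tors},\]
the latter being the bijection {\rm(i)} for finite $v$. The component of $\alpha(\xi)$ at $v$ is $\alpha(\xi_v)$. The map $\xi\mapsto\big(\alpha(\xi),(\xi_v)_{v\mid\infty}\big)$ is a bijection onto the fiber product of $A(\V_F)_\Tors$ and $\prod_{v\mid\infty}\Hon(K_v,G)$ over $\prod_{v\mid\infty}M_{\Th_v,\Tors}$.
\item[\rm(iii)] In both cases $\alpha(\xi^{\di m})=m\,\alpha(\xi)$.
\item[\rm(iv)] Replacing $F$ by a larger Galois extension $E$ does not change these groups and maps; in the global case the identification is induced by the projection $\V_E\to\V_F$. If $K\subseteq L\subseteq F$, then $\alpha(\xi_L)$ is the transfer of $\alpha(\xi)$ from $\Th$ to $\Gal(F/L)$.
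\end{enumerate}
\end{theorem}

See \cite[Theorems 5.5.2 and 5.5.10, Lemma 4.3.1, Sections 4.5 and 4.6]{BK}, and \cite[Section 7]{BR} for (iii). (In \cite{BK} the field $F$ is taken to have no real places, which is immaterial by (iv).)

Suppose that $K$ is local. The \emph{type} of a finite extension $L/K$ in $K^s$ is the pair $(C,k)$, where
\[C=\Gal(F/F\cap L),\qquad k=[L:F\cap L]=[FL:F].\]
Then $[L:K]=k\cdot[\Th:C]$.

\begin{lemma}\label{l:type}
An extension of type $(C,k)$ splits $\xi$ if and only if $k\cdot\Tr_{\Th/C}\,\alpha(\xi)=0$.
\end{lemma}

\begin{proof}
The absolute Galois groups of $F\cap L$ and $L$ have the same image in $\Aut M$, so the transfer from the first to the second is multiplication by $k$; see \cite[Lemma 10.1]{BR}. Now apply Theorem \ref{t:BK}(i),(iv).
\end{proof}

For the rest of this section $K$ is global.

\begin{construction}\label{con:j}
Let $L/K$ be a finite extension. Let $\V_{F\otimes L}$ be the disjoint union of the sets of places of the field factors of $F\otimes_KL$. It is a $\Th$-set over $\V_F$. We define a $\Th$-homomorphism of degree $[L:K]$,
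\[
j_L\colon\Z[\V_F]\to\Z[\V_{F\otimes L}],\qquad w\mapsto\sum_{w'\mid w}[w':w]\cdot w',
\]
where $[w':w]$ is the local degree.

Let $u$ be a place of $L$ over a finite place $v$. Choose a $K_v$-embedding of $L_u$ into $F_v^s$, and let $(C_u,k_u)$ be the resulting type with respect to $F_v/K_v$. The places of $F\otimes L$ over $u$ form an orbit $\Th/C_u$, which projects naturally to the orbit $\Th/\Th_v$ of $\bv$. All of them have local degree $k_u$ over $F$. Hence
\begin{equation}\label{e:j}
j_L=\sum_{u\mid v}k_u\cdot t_{C_u}\quad\text{on }\ \Z[\Th/\Th_v],
\end{equation}
where $t_C\colon\Z[\Th/\Th_v]\to\Z[\Th/C]$ sends a coset to the sum of the cosets that it contains. The map $M_{\Th_v}\to M_C$ induced by $t_C$ is the transfer.
\end{construction}

\begin{lemma}\label{l:res}
If $L$ splits $\xi$, then $j_{L*}\alpha(\xi)=0$. If $F\cap L=K$, then $j_{L*}\alpha(\xi)=\alpha(\xi_L)$.
\end{lemma}

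\begin{proof}
The field $FL$ is a factor of $F\otimes L$, which gives a homomorphism
\[(M[\V_{FL}]_0)_{\Gal(FL/L)}\to A(\V_{F\otimes L}).\]
It is the identity when $F\cap L=K$. So it suffices to show that it sends $\alpha(\xi_L)$ to $j_{L*}\alpha(\xi)$.

Choose a finite Galois extension $E/K$ containing $FL$, and let $x\in M[\V_E]_0$ represent $\alpha(\xi)$. For a $K$-embedding $\omega\colon L\to E$, let $\phi_\omega\colon\V_E\to\V_{F\otimes L}$ be the pull-back along $a\otimes b\mapsto a\,\omega(b)$. Let $\iota\colon L\to E$ be the inclusion. For $g\in\Gal(E/K)$ we have $\phi_\iota\circ g=g\circ\phi_{g^{-1}\iota}$. By Theorem \ref{t:BK}(iv), the image of $\alpha(\xi_L)$ is represented by
\[\sum_g\phi_\iota(gx)=\sum_g g\cdot\phi_{g^{-1}\iota}(x),\]
where $g$ runs over representatives of $\Gal(E/L)\backslash\Gal(E/K)$. Each $\phi_\omega(x)$ lies in $M[\V_{F\otimes L}]_0$, and $g^{-1}\iota$ runs over all embeddings. So this sum has the same class as $\sum_\omega\phi_\omega(x)$. Finally, if $\tilde w\in\V_E$ lies over $w\in\V_F$, then each $w'\mid w$ equals $\phi_\omega(\tilde w)$ for exactly $[w':w]$ embeddings $\omega$. Thus $\sum_\omega\phi_\omega(\tilde w)=j_L(w)$.
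\end{proof}

\begin{proposition}\label{p:criterion}
Suppose that $F\cap L=K$ and that $\xi_L$ is trivial at every place of $L$. Let $f\colon\V_{FL}\to Y$ be a map of $\Th$-sets such that every non-cyclic stabilizer of a point of $Y$ fixes a place of $FL$. If $(f\circ j_L)_*\,\alpha(\xi)=0$, then $L$ splits $\xi$.
\end{proposition}

\begin{proof}
By the Chebotarev density theorem, every cyclic subgroup of $\Th=\Gal(FL/L)$ also fixes a place of $FL$. The element $\alpha(\xi_L)$ is locally trivial, and $f_*\alpha(\xi_L)=0$ by Lemma \ref{l:res}. Lemma \ref{l:inj} gives $\alpha(\xi_L)=0$. Since $\xi_L$ is trivial at infinity, Theorem \ref{t:BK}(ii) gives $\xi_L=1$.
\end{proof}

The fields $L$ will come from the following standard lemma.

\begin{lemma}\label{l:approx}
Let $S$ be a finite set of places of $K$, and for $v\in S$ let $L_v$ be an \'etale $K_v$-algebra of degree $m$. Then there is a field extension $L/K$ of degree $m$ with $F\cap L=K$ and $L\otimes_KK_v\simeq L_v$ for all $v\in S$.
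\end{lemma}

\begin{proof}
Add to $S$ a new finite place $v_0$ that splits completely in $F$, and take for $L_{v_0}$ the unramified extension of degree $m$. Write $L_v=K_v[x]/(P_v)$ with $P_v$ monic and separable. Choose a monic $P\in K[x]$ close to every $P_v$, and set $L=K[x]/(P)$. By Krasner's lemma, $L\otimes K_v\simeq L_v$. The $F$-algebra $F\otimes_KL$ is a field, because its base change along $F\to K_{v_0}$ is the field $L_{v_0}$.
\end{proof}

\section{A splitting field of small degree}\label{s:field}

In this section we prove Theorem \ref{t:B}(a). If $K$ is local, put $\gamma(F/K)=\gcd(e,f)$, where $e$ and $f$ are the ramification index and the residue degree of $F/K$. If $K$ is global, put $\gamma(F/K)=\lcm_{v\nmid\infty}\gamma(F_v/K_v)$. In both cases $\gamma(F/K)^2$ divides $\vt$.

\begin{theorem}[Theorem \ref{t:B}(a)]\label{t:field}
A class $\xi\in\Hon(K,G)$ of period $n$ is split by a separable extension of degree $n\cdot\cp(n,\gamma(F/K))$.
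\end{theorem}

We first construct the local extensions.

\begin{lemma}\label{l:ef}
Let $K$ be local, and let $m$ be a positive multiple of $n\cdot\cp(n,\gamma(F/K))$. Then there is an extension $L/K$ of degree $m$ with $n\mid[FL:F]$.
\end{lemma}

\begin{proof}
Write $m=m'm''$, where $m'$ is the product of the $m_p$ with $e_p\le f_p$. Let $L$ be a separable totally ramified extension of degree $m'$ of the unramified extension of degree $m''$. Then $m'\mid e\cdot e(FL/F)$ and $m''\mid f\cdot f(FL/F)$. Let $p\mid n$. If $e_p\le f_p$, then $n_pe_p\mid m'$, so $n_p\mid e(FL/F)$. Otherwise $n_pf_p\mid m''$, so $n_p\mid f(FL/F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:field}]
Put $m=n\cdot\cp(n,\gamma(F/K))$. The local case follows from Lemmas \ref{l:ef} and \ref{l:type}.

Let $K$ be global. The group $A(\V_F)$ is the direct limit of the groups $A(S_F)$ with $S$ finite. Hence we can choose a finite set $S$, containing the archimedean places, such that $\alpha(\xi)$ comes from an element $\beta\in A(S_F)$ with $n\beta=0$. Choose $L/K$ of degree $m$ by Lemma \ref{l:approx}, with $L_v$ as in Lemma \ref{l:ef} for finite $v\in S$, and with $L_v=\C^{m/2}$ for real $v$ if $n$ is even.

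We have $\xi_v=1$ for $v\notin S$, and also for real $v$ if $n$ is odd. At a finite place $v\in S$, the field $L_v$ splits $\xi_v$ by Lemma \ref{l:type}. Thus $\xi_L$ is trivial at every place.

Let $Y$ consist of the finite places of $FL$ and the archimedean places of $F$, and let $f\colon\V_{FL}\to Y$ be the natural map. For finite $w\in S_F$, all coefficients of $f(j_L(w))$ are divisible by $n$, by \eqref{e:j}. For archimedean $w$ we have $f(j_L(w))=mw$. So the restriction of $f\circ j_L$ to $\Z[S_F]$ equals $nz$ for a $\Th$-homomorphism $z$ of degree $m/n$, and
\[(f\circ j_L)_*\,\alpha(\xi)=z_*(n\beta)=0 .\]
The archimedean places have cyclic stabilizers, so Proposition \ref{p:criterion} shows that $L$ splits $\xi$.
\end{proof}

\section{Reduction to $p$-groups}\label{s:sylow}

In this section we show that the period and the index can be computed one prime at a time.

\begin{lemma}\label{l:sylow}
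Suppose that $\xi^{\di N}=1$ with $N\ge1$. Let $P$ be a Sylow $p$-subgroup of $\Th$, put $K'=F^P$, and let $\eta\in\Hon(K',G)$ be the restriction of $\xi^{\di N/N_p}$. Then
\[\per(\eta)=\per(\xi)_p\quad\text{and}\quad\ind(\eta)=\ind(\xi)_p .\]
\end{lemma}

\begin{proof}
We may assume that $N>1$. For each prime $l$, the class $\xi^{(l)}=\xi^{\di N/N_l}$ has period $\per(\xi)_l$. Its index divides $\ind(\xi)$, and is a power of $l$ by Theorem \ref{t:field}. Suppose that $L_l$ splits $\xi^{(l)}$ for each $l\mid N$. Over any field factor of $\bigotimes_lL_l$, the period of $\xi$ divides all the numbers $N/N_l$, so $\xi$ is split. Therefore $\ind(\xi)\mid\prod_l[L_l:K]$. Varying the $L_l$, we get $\ind(\xi)\mid\prod_l\ind(\xi^{(l)})$. Hence $\ind(\xi^{(p)})=\ind(\xi)_p$.

For any class $\zeta$ we have $\ind(\zeta_{K'})\mid\ind(\zeta)\mid[K':K]\ind(\zeta_{K'})$. If $\zeta$ has $p$-power period, it follows that $\ind(\zeta_{K'})=\ind(\zeta)$. Since the period divides the index, such a class is trivial if and only if $\zeta_{K'}$ is. Apply this to $\xi^{(p)}$ and its powers.
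\end{proof}

\section{A formula for the index: the local case}\label{s:local}

In this section $K$ is a local field of residue characteristic $\ell$, and we prove Theorem \ref{t:C}. In view of Lemma \ref{l:type}, we need to know which types occur. For $p=2$, the next lemma is due to Spice \cite[Proposition A.1.2]{BR}.

\begin{lemma}\label{l:kummer}
Let $p\ne\ell$ be a prime with $\mu_p\subset K$. Every extension $L/K$ of degree divisible by $p$ contains a cyclic extension of $K$ of degree $p$.
\end{lemma}

\begin{proof}
The group $K^\times/K^{\times p}$ has order $p^2$, and the classes of units form a subgroup of order $p$. The same holds for $L$. If $p\mid f(L/K)$, then all units of $K$ are $p$-th powers in $L$. If $p\mid e(L/K)$, then the image of $K^\times$ in $L^\times/L^{\times p}$ consists of classes of units. In either case some $a\in K^\times\smallsetminus K^{\times p}$ is a $p$-th power in $L$, and $K(\sqrt[p]a)\subseteq L$.
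\end{proof}

\begin{lemma}\label{l:types}
Suppose that $\Th$ is a $p$-group.
\begin{enumerate}
\item[\rm(a)] If $p\neq\ell$ and $L/K$ has type $(C,k)$ with $C$ non-cyclic, then $p\nmid k$.
\item[\rm(b)] If $\Th$ is cyclic, then there is an extension of type $(\Th,m)$ for every $m\ge1$.
\item[\rm(c)] If $p=\ell$, then there is an extension of type $(\Th,m)$ whenever $m/m_p\ge\#\Th$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $K'=F\cap L$. The group $C=\Gal(F/K')$ has a quotient $(\Z/p)^2$. So $K'$ has a tamely and totally ramified cyclic extension of degree $p$, whence $\mu_p\subset K'$. Since $K'^\times/K'^{\times p}$ has order $p^2$, the field $F$ contains every cyclic extension of $K'$ of degree $p$. Thus $L$ contains none of them, and $p\nmid[L:K']=k$ by Lemma \ref{l:kummer}.

(b) We may assume that $F\ne K$. Let $F_1/K$ be the unique minimal subextension of $F/K$. Take $L$ unramified of degree $m$ if $F_1/K$ is ramified, and totally ramified of degree $m$ otherwise. Then $F_1\not\subseteq L$, so $F\cap L=K$.

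(c) (Compare \cite[Section 3]{GS}.) Let $K'/K$ be unramified of degree $h=m/m_p$; then $F\cap K'=K$. The group of principal units of $K'$ has a quotient $\Z_p^h$. By local class field theory, $K'$ has a Galois extension with group $\Z_p^h$. As $p^h>[FK':K']$, the first layer of some $\Z_p$-extension of $K'$ is not contained in $FK'$. Let $L$ be the layer of degree $m_p$ of this $\Z_p$-extension. Then $FK'\cap L=K'$, so $F\cap L=K$.
\end{proof}

\begin{definition}\label{d:adm}
Suppose that $\#\Th$ and $\per(\xi)$ are powers of $p$. We call $F/K$ \emph{critical} if $p\ne\ell$ and $\Th$ is not cyclic. For a subgroup $C\subseteq\Th$, we denote by $k_C$ the order of $\Tr_{\Th/C}\,\alpha(\xi)$, which divides $\per(\xi)$. We call $C$ \emph{admissible} if $C$ is cyclic or $k_C=1$.
\end{definition}

\begin{theorem}[Theorem \ref{t:C}]\label{t:local}
Suppose that $\#\Th$ and $\per(\xi)$ are powers of $p$. If $F/K$ is not critical, then $\ind(\xi)=\per(\xi)$. If $F/K$ is critical, then:
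\begin{enumerate}
\item[\rm(a)] for each admissible $C$ there is a splitting field $L_C$ of $\xi$ of type $(C,k_C)$;
\item[\rm(b)] if a splitting field of $\xi$ has type $(C,k)$, then $C$ is admissible and $k_C\mid k$;
\item[\rm(c)] $\ind(\xi)$ is the minimum of $[\Th:C]\cdot k_C$ over the admissible subgroups $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $F/K$ is not critical. For large $h$ prime to $p$, Lemma \ref{l:types}(b),(c) gives an extension of type $(\Th,h\per(\xi))$. It splits $\xi$ by Lemma \ref{l:type}. As $\ind(\xi)$ is a power of $p$ divisible by $\per(\xi)$, it equals $\per(\xi)$.

Suppose that $F/K$ is critical. In (a), take $L_C=F^C$ if $k_C=1$, and otherwise apply Lemma \ref{l:types}(b) to $F/F^C$. This field splits $\xi$ by Lemma \ref{l:type}. In (b), the same lemma gives $k_C\mid k$. If $C$ is not cyclic, then $p\nmid k$ by Lemma \ref{l:types}(a), and so $k_C=1$. Assertion (c) follows from (a) and (b), because the numbers $[\Th:C]\cdot k_C$ are powers of $p$.
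\end{proof}

\section{A formula for the index: the global case}\label{s:global}

In this section $K$ is global. We compute the index and prove Theorem \ref{t:D}.

\begin{construction}\label{con:Y}
Suppose that $\#\Th$ and $n=\per(\xi)$ are powers of $p$. Let $B$ be the finite set of finite places $v$ of $K$ for which $F_v/K_v$ is critical and $\xi_v\neq1$. For $v\in B$, Definition \ref{d:adm} applied to $\xi_v$ gives admissible subgroups $C\subseteq\Th_v$ and integers $k_{v,C}$. Below, $(v,C)$ runs over the pairs with $v\in B$ and $C$ admissible at $v$. Let $Y_{v,C}$ be a copy of $\Th/C$, and put
\[Y=(\V_F\smallsetminus B_F)\ \sqcup\ \coprod_{(v,C)}Y_{v,C}.\]
Consider an integer $m$ and a family of integers $a=(a_{v,C})$ such that
\begin{equation}\label{e:1}
\sum_Ca_{v,C}\,[\Th_v:C]=m\quad\text{for all }v\in B.
\end{equation}
They define a $\Th$-homomorphism $z_{m,a}\colon\Z[\V_F]\to\Z[Y]$ of degree $m$, which is multiplication by $m$ outside $B_F$ and is $\sum_Ca_{v,C}\,t_C$ over $v\in B$. We call $(m,a)$ a \emph{solution} for $\xi$ if it satisfies \eqref{e:1} together with
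\begin{gather}
n\mid m,\qquad k_{v,C}\mid a_{v,C}\ \text{ for all }(v,C),\label{e:2}\\
(z_{m,a})_*\,\alpha(\xi)=0\ \text{ in }A(Y).\label{e:3}
\end{gather}
The solutions form a group under addition.
\end{construction}

\begin{theorem}\label{t:global}
Suppose that $\#\Th$ and $\per(\xi)$ are powers of $p$. An integer $m$ occurs in a solution $(m,a)$ if and only if $\ind(\xi)\mid m$.
\end{theorem}

\begin{proof}
First let $L/K$ be any extension of degree $m$ such that $\xi_L$ is trivial at the places over $B$. For $u\mid v\in B$, let $(C_u,k_u)$ be as in Construction \ref{con:j}. By Theorem \ref{t:local}(b), $C_u$ is admissible and $k_{v,C_u}\mid k_u$. Define $f\colon\V_{F\otimes L}\to Y$ by identifying the orbit over $u$ with $Y_{v,C_u}$, and by restricting all other places to $F$. By \eqref{e:j},
\begin{equation}\label{e:fj}
f\circ j_L=z_{m,a},\qquad\text{where}\quad a_{v,C}=\sum_{u\mid v,\ C_u=C}k_u .
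\end{equation}
If $L$ splits $\xi$, then $n\mid m$, and $(m,a)$ is a solution by Lemma \ref{l:res}. Since the solutions form a group, every multiple of $\ind(\xi)$ occurs in a solution.

Conversely, let $(m,a)$ be a solution with $m>0$. We must show that $\ind(\xi)$, which is a power of $p$, divides $m_p$. We begin by making the solution positive. Put
\[
s_v=\sum_Ck_{v,C}\,[\Th_v:C],\qquad m^0=n\prod_{v\in B}s_v,\qquad a^0_{v,C}=k_{v,C}\,m^0/s_v .
\]
The pair $(m^0,a^0)$ has positive entries and satisfies \eqref{e:1} and \eqref{e:2}. As $n\,\alpha(\xi)=0$, the pair $n\cdot(m^0,a^0)$ is a solution. Add $Npm$ times this solution to $(m,a)$, with $N$ large. This replaces $m$ by $m(1+Npnm^0)$ and does not change $m_p$. So we may assume that all $a_{v,C}$ are positive and that $m/m_p\ge\#\Th$.

Let $S$ be the finite set of places $v$ for which $\xi_v\ne1$ or $\Th_v$ is not cyclic. For $v\in S$ we choose an \'etale $K_v$-algebra $L_v$ of degree $m$, all of whose factors split $\xi_v$.
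\begin{itemize}
\item If $\xi_v=1$, we take $L_v=K_v^m$.
\item If $v$ is real and $\xi_v\neq1$, then $n$ and $m$ are even, and we take $L_v=\C^{m/2}$.
\item If $v\notin B$ is finite and $\xi_v\ne1$, then $F_v/K_v$ is not critical. We take a field of type $(\Th_v,m)$, which exists by Lemma \ref{l:types}(b),(c). It splits $\xi_v$ because $n\mid m$.
\item If $v\in B$, we take the product, over the admissible $C$, of $a_{v,C}/k_{v,C}$ copies of the field $L_C$ of Theorem \ref{t:local}(a). Its degree is $m$ by \eqref{e:1}.
\end{itemize}
Let $L$ be given by Lemma \ref{l:approx}. Then $\xi_L$ is trivial at every place. If we use the given embeddings of the fields $L_C$ to define $f$, then \eqref{e:fj} holds with our family $a$. Thus $(f\circ j_L)_*\,\alpha(\xi)=0$ by \eqref{e:3}.

A non-cyclic stabilizer in $Y$ is conjugate either to an admissible subgroup $C$ at some $v\in B$, or to $\Th_v$ for some finite $v\in S\smallsetminus B$. In both cases it is a decomposition group of $FL/L$, by the choice of $L_v$; in the first case we use that $a_{v,C}>0$. By Proposition \ref{p:criterion}, $L$ splits $\xi$, and so $\ind(\xi)\mid m$.
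\end{proof}

\begin{remark}
Condition \eqref{e:3} can be tested in a finitely generated group. Choose a finite $\Th$-subset $Y_0\subset Y$ containing the $Y_{v,C}$, the places outside $B_F$ in the support of a representative of $\alpha(\xi)$, and a point with each stabilizer occurring in $Y$. Then the element in \eqref{e:3} comes from $A(Y_0)$. As $Y_0$ is a $\Th$-retract of $Y$, the map $A(Y_0)\to A(Y)$ is injective.
\end{remark}

Now let $\Th$ and $\xi$ be arbitrary. Choose a finite set $S$ of places of $K$ that contains the archimedean places and all places with non-cyclic decomposition group. Enlarge it so that every cyclic subgroup of $\Th$ is the stabilizer of a finite place in $S_F$. Put
\[\Hon_S=\big\{\xi\in\Hon(K,G)\ \big|\ \alpha(\xi)\text{ comes from }A(S_F)\big\}.\]
This set is finite by Theorem \ref{t:BK}(ii), since $A(S_F)$ is finitely generated and real Galois cohomology sets are finite. The retraction used in the next proof comes from \cite[Chapter 6]{BK}; see also \cite{B26}.

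\begin{theorem}[Theorem \ref{t:D}]\label{t:finite}
For every $\xi\in\Hon(K,G)$ there is $\xi'\in\Hon_S$ such that
\[\per(\xi')\mid\per(\xi)\quad\text{and}\quad\ind(\xi)=\lcm\big(\per(\xi),\ind(\xi')\big).\]
Consequently, $d(G)$ is the least $d\ge1$ such that $\ind(\xi')\mid\per(\xi')^d$ for all $\xi'\in\Hon_S$.
\end{theorem}

\begin{proof}
Choose a $\Th$-map $\rho\colon\V_F\to\V_F$ that is the identity on $S_F$ and sends every other place to a finite place in $S_F$ with the same (cyclic) stabilizer. The elements $\alpha(\xi)$ and $\rho_*\alpha(\xi)$ have the same components at the archimedean places and at the places with non-cyclic decomposition group. By Theorem \ref{t:BK}(ii), there is $\xi'\in\Hon_S$ with $\alpha(\xi')=\rho_*\alpha(\xi)$ and with $\xi'_v=\xi_v$ at all these places. For $N=\per(\xi)$ we have $\xi'^{\,\di N}=1$, by Theorem \ref{t:BK}(ii),(iii).

Fix a prime $p$, and let $\eta,\eta'\in\Hon(F^P,G)$ be obtained from $\xi,\xi'$ and $N$ as in Lemma \ref{l:sylow}. Since $\rho_*$ commutes with the transfer, $\alpha(\eta')=\rho_*\alpha(\eta)$. The classes $\eta$ and $\eta'$ agree at every place whose decomposition group in $P$ is not cyclic. So Construction \ref{con:Y}, applied over $F^P$, gives the same $B$, $k_{v,C}$ and $Y$ for both.

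The map $\rho$ fixes $B_F$ pointwise and sends $\V_F\smallsetminus B_F$ into itself. Extend its restriction to $\V_F\smallsetminus B_F$ by the identity to a map $\rho_Y\colon Y\to Y$. Then $z_{m,a}\circ\rho=\rho_Y\circ z_{m,a}$, whence
\[(z_{m,a})_*\,\alpha(\eta')=\rho_{Y*}\,(z_{m,a})_*\,\alpha(\eta).\]
If $(m,a)$ satisfies \eqref{e:1} and \eqref{e:2} for $\eta$, then $(z_{m,a})_*\,\alpha(\eta)$ is locally trivial, because $t_C$ acts on components by the transfer. By Lemma \ref{l:inj} applied to $\rho_Y$, this element vanishes if and only if $(z_{m,a})_*\,\alpha(\eta')$ does. Thus the solutions for $\eta$ are exactly the solutions $(m,a)$ for $\eta'$ with $\per(\eta)\mid m$. Theorem \ref{t:global} gives $\ind(\eta)=\lcm(\per(\eta),\ind(\eta'))$, and Lemma \ref{l:sylow} completes the proof.
\end{proof}

\section{The optimal bound}\label{s:optimal}

In this section we prove Theorems \ref{t:A} and \ref{t:B}(b). If $K$ is local, put $\delta(\xi)=\delta(F/K)$. If $K$ is global, let $\delta(\xi)$ be the least common multiple of the numbers $\delta(F_v/K_v)$ over the finite places $v$ with $\xi_v\ne1$. It divides $\delta(F/K)$.

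\begin{theorem}\label{t:delta}
If $\xi$ has period $n$, then $\ind(\xi)$ divides $n\cdot\cp(n,\delta(\xi))$.
\end{theorem}

\begin{proof}
All prime factors of $\ind(\xi)$ divide $n$. Fix $p\mid n$, put $D=\delta(\xi)_p$, and let $P$, $K'$, $\eta$ be as in Lemma \ref{l:sylow}. We must show that $\ind(\eta)\mid n_pD$.

Let $K$ be local. By Theorem \ref{t:local} we may assume that $F/K'$ is critical. Then $P$ has a cyclic subgroup $C$ of index $D$, and Theorem \ref{t:local}(c) gives $\ind(\eta)\mid Dk_C\mid Dn_p$.

Let $K$ be global, and apply Construction \ref{con:Y} to $\eta$. A place $v\in B$ lies over a place of $K$ of residue characteristic different from $p$ at which $\xi$ is nontrivial. So its decomposition group $P_v$ is contained in a $p$-group having a cyclic subgroup of index dividing $D$. Intersecting, we obtain a cyclic subgroup $C_v\subseteq P_v$ of index dividing $D$. Set $b_{v,C_v}=D/[P_v:C_v]$, and $b_{v,C}=0$ for $C\ne C_v$. The pair $(D,b)$ satisfies \eqref{e:1}. Since $n_p\,\alpha(\eta)=0$ and each $k_{v,C}$ divides $n_p$, the pair $n_p\cdot(D,b)$ is a solution. Now apply Theorem \ref{t:global}.
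\end{proof}

\begin{corollary}\label{c:equal}
We have $\per(\xi)=\ind(\xi)$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] the Sylow subgroups of $\Th$ are cyclic;
\item[\rm(b)] $G$ is absolutely almost simple;
\item[\rm(c)] $K$ is global and $\xi_v=1$ at all finite places that ramify in $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a) and (c) we have $\delta(\xi)=1$. In (b), the Galois group acts on $M$ through its action on the Dynkin diagram. So we may take $\Th\subseteq S_3$ and apply (a).
\end{proof}

The next proposition completes the proof of Theorem \ref{t:A}: in the global case, take for $\Sigma$ a set containing the finite places that ramify in $F$.

\begin{proposition}\label{p:sharp}
Let $G=R_{F/K}\PGL_n$.
\begin{enumerate}
\item[\rm(a)] If $K$ is local, then $\Hon(K,G)$ contains a class of period $n$ and index $n\cdot\cp(n,\delta(F/K))$.
\item[\rm(b)] If $K$ is global and $\Sigma$ is a non-empty finite set of finite places, then $\Hon(K,G)$ contains a class of period $n$ and index $n\cdot\cp\big(n,\lcm_{v\in\Sigma}\delta(F_v/K_v)\big)$.
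\end{enumerate}
\end{proposition}

\begin{proof}
Here $M=(\Z/n)[\Th]$.

(a) The generator of $M_\Th=\Z/n$ has period $n$. We show more generally that a class of period $n$ has the stated index whenever $M$ is a free $(\Z/n)[\Th]$-module. For such $M$, the norm map $M_\Th\to M$ is injective. It factors through every transfer $\Tr_{\Th/C}$, so these are injective too. Let $p\mid n$, and let $P$, $K'$, $\eta$ be as in Lemma \ref{l:sylow}. Then $k_C=n_p>1$ for all $C\subseteq P$, so only the cyclic subgroups are admissible. If $F/K'$ is critical, Theorem \ref{t:local} gives $\ind(\eta)=n_p\,\delta(F/K)_p$. If not, then $\delta(F/K)_p=1$, and the same equality holds.

(b) Choose a finite place $v_0\notin\Sigma$ that splits completely in $F$. Let $\xi$ be the class that is trivial at infinity and for which $\alpha(\xi)$ is represented by $\sum_{v\in\Sigma}1\otimes(\bv-\bv_0)$. Then $\xi^{\di n}=1$, and $\xi_v$ has period $n$ for $v\in\Sigma$. So $\per(\xi)=n$. As $M$ is free over $(\Z/n)[\Th_v]$, the proof of (a) gives
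\[n\cdot\cp(n,\delta(F_v/K_v))=\ind(\xi_v)\ \big|\ \ind(\xi)\quad\text{for }v\in\Sigma.\]
Theorem \ref{t:delta} gives the matching upper bound, since $\delta(\xi)=\lcm_{v\in\Sigma}\delta(F_v/K_v)$.
\end{proof}

The conditions in Theorem \ref{t:B}(b) are necessary by Theorems \ref{t:field} and \ref{t:delta}. We now show that they are sufficient.

\begin{proposition}\label{p:triples}
Let $K$ be global, let $n\ge2$, and let $\vt=s^2t$, where every prime factor of $s$ divides $n$ and differs from $\Char K$. Then there are a semisimple $K$-group $G$ with $\vt(G)=\vt$ and a class in $\Hon(K,G)$ of period $n$ and index $ns$.
\end{proposition}

\begin{proof}
We use the Grunwald--Wang theorem \cite[Chapter X]{AT} in the following form. Suppose that characters of finite order of the local Galois groups are given at finitely many finite places, none of which lies over $2$ if $K$ is a number field. Then they are the restrictions of a global character whose order is the least common multiple of their orders.

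Choose such a place $v$ whose residue field has order $\equiv1\pmod s$. Then $K_v$ has a Galois extension with group $(\Z/s)^2$. Extending two characters that define it, we obtain an extension $F_1/K$ with group $(\Z/s)^2$ and with full decomposition group at $v$. Choose another such place $v'$ that splits completely in $F_1$. Let $F_2/K$ be cyclic of degree $t$, with local degree $1$ at $v$ and $t$ at $v'$. Then $F_1\cap F_2=K$, so $F=F_1F_2$ has degree $\vt$. Moreover, $\Th_v\simeq(\Z/s)^2$ and $\delta(F_v/K_v)=s$.

Take $G=R_{F/K}\PGL_n$, and apply Proposition \ref{p:sharp}(b) with $\Sigma=\{v\}$. As $\Th$ acts faithfully on $(\Z/n)[\Th]$, we have $\vt(G)=\vt$.
\end{proof}

\begin{example}\label{ex:local}
Let $K$ be local, with uniformizer $\pi$ and residue field of odd order $q$. The unramified extension $K'$ of degree $2^a$ contains $\mu_{2^a}$. The field $F=K'(\pi^{1/2^a})$ is Galois over $K$, with group $\Th=\langle\tau\rangle\rtimes\langle\sigma\rangle$, where $\tau$ and $\sigma$ have order $2^a$ and $\sigma\tau\sigma^{-1}=\tau^q$. For odd $Q$, the sum
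\[1+Q+\dots+Q^{2^a-1}=\prod_{i=0}^{a-1}(1+Q^{2^i})\]
is divisible by $2^a$. Hence $\Th$ has exponent $2^a$, so $\vt=4^a$ and $\delta(F/K)=2^a$. The nontrivial class in $\Hon(K,R_{F/K}\PGL_2)$ therefore has period $2$ and index $2^{a+1}$.
\end{example}

\begin{example}\label{ex:lcm}
We construct a class over $\Q$ of period $2$ and index $4$ whose local indices all divide $2$. Let $F$ be the composite of $\Q(\zeta_5)$ and the quartic subfield of $\Q(\zeta_{29})$, so that $\Th=(\Z/4)^2$. We have $29\equiv-1\pmod5$ and $5^7\equiv-1\pmod{29}$. So $\Th_5$ and $\Th_{29}$ have index $2$ in $\Th$. The other decomposition groups are cyclic, and $\delta(F/\Q)=2$.

Let $T$ be the norm one torus of $F/\Q$. Its cocharacter group is the augmentation ideal $I\subset\Z[\Th]$, and $\Ho_1(C,I)=\Ho_2(C,\Z)=\Lambda^2C$ for every $C\subseteq\Th$. Let $c$ generate $\Lambda^2\Th\simeq\Z/4$. The image of $\Lambda^2C$ is generated by $[\Th:C]\,c$. By \eqref{e:ker}, the element $\partial_{\V_F}(c)$ has order $2$. It defines an everywhere locally trivial class $\eta\in\Hon(\Q,T)$. Let $\zeta$ be the class of the quaternion algebra ramified exactly at $5$ and $29$, and put
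\[\xi=(\eta,\zeta)\in\Hon(\Q,T\times\PGL_2).\]
Then $\per(\xi)=2$, and $\ind(\xi_v)\mid2$ for all $v$.

Here $B=\{5,29\}$, and the groups $\Th_5$, $\Th_{29}$ themselves are not admissible. Thus every stabilizer in $Y$ has index divisible by $4$, and $\partial_Y$ is injective on $\Ho_1(\Th,I)$. By \eqref{e:degree}, condition \eqref{e:3} forces $mc=0$. Theorems \ref{t:global} and \ref{t:delta} give $\ind(\xi)=4$.
\end{example}

\begin{remark}
One cannot replace $\gamma$ by $\delta$ in Theorem \ref{t:field}. Indeed, let $F$ be the composite of all quadratic extensions of $K=\Q_2$. Then $\delta(F/K)=1$, but no quadratic extension splits the nontrivial class in $\Hon(K,R_{F/K}\PGL_2)$; see \cite[Example 3.6]{GS}.
\end{remark}

\section{The exponent as a function of the rank}\label{s:rank}

In this section we prove Theorem \ref{t:E}. We call a prime \emph{tame} if it differs from the residue characteristic when $K$ is local, and from $\Char K$ when $K$ is global. By Theorem \ref{t:delta}, only tame primes divide $\ind(\xi)/\per(\xi)$.

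\begin{theorem}\label{t:rank-up}
Let $G$ have rank $r\ge1$. Then $(\ind(\xi)/\per(\xi))_p\le r$ for every $\xi\in\Hon(K,G)$ and every prime $p$.
\end{theorem}

The proof uses a lemma on finite linear groups.

\begin{lemma}\label{l:meta}
Let $P\subset\GL_r(\Q)$ be a finite $p$-group generated by $\sigma$ and $\tau$, with $\langle\tau\rangle$ normal. Then $P$ has a cyclic subgroup of index at most $r$.
\end{lemma}

\begin{proof}
Let $p^a$ be the least power of $p$ exceeding $r$, and assume that all cyclic subgroups have index at least $p^a$. Let $\varphi$ denote Euler's function. As $\varphi(p^{a+1})\ge p^a>r$, all elements of $P$ have order at most $p^a$. From $[P:\langle\tau\rangle]\ge p^a$ we see that $\sigma$ has order $p^a$ and $\langle\sigma\rangle\cap\langle\tau\rangle=1$. From $[P:\langle\sigma\rangle]\ge p^a$ we see that $\tau$ has order $p^a$.

Put $\sigma_0=\sigma^{p^{a-1}}$ and $\tau_0=\tau^{p^{a-1}}$. Then $\sigma_0$ commutes with $\tau$, because $(\#\Aut\langle\tau\rangle)_p=p^{a-1}$. We have a $P$-stable decomposition $\Q^r=V_1\oplus V_2$, where $V_2$ is the fixed space of $\tau_0$, and $V_1\ne0$ is a vector space over $\Q(\zeta_{p^a})$ with $\zeta_{p^a}$ acting as $\tau$. Since $2\varphi(p^a)\ge p^a>r$, the space $V_1$ has dimension one over this field. So $\sigma_0$ acts on $V_1$ as a $p$-th root of unity, that is, as a power of $\tau_0$. Furthermore,
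\[\dim V_2=r-\varphi(p^a)<p^{a-1}\le\varphi(p^a),\]
so $\sigma_0$ acts trivially on $V_2$. Thus $\sigma_0\in\langle\tau_0\rangle$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank-up}]
Take for $F$ the minimal splitting field of a maximal $K$-torus of $G$. It splits $M$, and $\Th\subset\GL_r(\Z)$. In residue characteristic different from $p$, a Sylow $p$-subgroup of a local Galois group is the group of a tamely ramified extension. So it satisfies the hypothesis of Lemma \ref{l:meta}. Hence $\delta(F/K)_p\le r$, and we apply Theorem \ref{t:delta}.
\end{proof}

\begin{theorem}\label{t:rank-down}
Let $p$ be a tame prime. There is a constant $c=c(K,p)\ge1$ with the following property. For every $j\ge1$ there are a semisimple $K$-group and a $K$-torus, each of rank at most $cj^2p^j$, and each having a class of period $p$ and index divisible by $p^{j+1}$.
\end{theorem}

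The point is that a local field has few tame extensions of degree $p^j$ up to isomorphism.

\begin{lemma}\label{l:count}
Let $K_0$ be a local field with residue field of order $q$ prime to $p$, and suppose that $\mu_p\subset K_0$. Write $(q^2-1)_p=p^b$. Then $K_0$ has at most $(j+1)(j+b+1)p^b$ isomorphism classes of extensions of degree $p^j$.
\end{lemma}

\begin{proof}
Fix a uniformizer $\pi$ of $K_0$. An extension of degree $p^j$ is tamely ramified. So it has the form $K'((u\pi)^{1/e})$, where $K'/K_0$ is unramified of degree $f$, $ef=p^j$, and $u$ is a unit of $K'$. Principal units and roots of unity of order prime to $p$ are $e$-th powers, so we may take $u$ to be a root of unity of $p$-power order. Replacing $u$ by its Frobenius conjugate $u^q$ does not change the isomorphism class.

There are $j+1$ choices for $(e,f)$. We have $b\ge1$, and $b\ge3$ if $p=2$, so $q^2$ topologically generates $1+p^b\Z_p$. It follows that the order of $u$ divides $(q^{2f}-1)_p=p^bf$, which leaves at most $j+b+1$ possible orders. It also follows that the roots of unity of a given $p$-power order form at most $p^b$ orbits under $u\mapsto u^q$.
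\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rank-down}]
First let $K$ be local, and put $K_0=K(\mu_p)$. Let $F_1,\dots,F_t$ represent the isomorphism classes of extensions of $K_0$ of degree $p^j$. Let $D_i$ be a central division $F_i$-algebra of degree $p$. The family $(D_i)$ defines a class
\[\xi\in\Hon(K,G),\qquad G=\prod_iR_{F_i/K}\PGL_p .\]
It is nontrivial and $pM=0$, so its period is $p$. The rank of $G$ is at most $(p-1)^2\,t\,p^j$, which is $O(j^2p^j)$ by Lemma \ref{l:count}.

Let $L/K$ have degree not divisible by $p^{j+1}$. We claim that $L'=LK_0$, and hence $L$, does not split $\xi$. The degree $[L':K_0]$ divides $[L:K]$. Applying Lemma \ref{l:kummer} repeatedly, we find $K_0\subseteq L_0\subseteq L'$ with $[L_0:K_0]\mid p^j$ and $p\nmid[L':L_0]$. A suitable unramified extension of $L_0$ has degree $p^j$ over $K_0$, so $L_0$ embeds over $K_0$ into some $F_i$. The algebra $F_i\otimes_{L_0}L'$ is a direct factor of $F_i\otimes_KL'$, and its degree over $F_i$ is prime to $p$. So one of its field factors has degree prime to $p$ over $F_i$ and does not split $D_i$. This proves the claim, and therefore $p^{j+1}\mid\ind(\xi)$.

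Now let $K$ be global. Choose a finite place $v\nmid p$ with $\mu_p\subset K_v$. By the approximation argument of Lemma \ref{l:approx}, there are extensions $F_1,\dots,F_t$ of $K$ of degree $p^j$ such that the algebras $F_i\otimes K_v$ represent the isomorphism classes of field extensions of $K_v$ of degree $p^j$. Let $D_i$ be the division $F_i$-algebra with invariant $1/p$ at the place over $v$, invariant $-1/p$ at one other finite place, and invariant $0$ elsewhere. Define $G$ and $\xi$ as before. Then $\xi$ is trivial at infinity and has period $p$, and $p^{j+1}\mid\ind(\xi_v)\mid\ind(\xi)$.

In both cases, choose separable maximal subfields $E_i\subset D_i$, and put
\[T=\prod_iR_{F_i/K}\big(R_{E_i/F_i}\Gm/\Gm\big).\]
This torus has the same rank as $G$. For every $L/K$ we have
\[\Hon(L,T)=\prod_i\ker\big[\Br(F_i\otimes_KL)\to\Br(E_i\otimes_KL)\big].\]
So $(D_i)$ defines an element of order $p$ in $\Hon(K,T)$ with the same splitting fields as $\xi$.
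\end{proof}

\begin{proof}[Deduction of Theorem \ref{t:E}]
Let $p$ be the least tame prime, and let $G$ have rank at most $r$. A prime $l$ dividing $\ind(\xi)/\per(\xi)$ satisfies $l\ge p$ and $l\mid\per(\xi)$. By Theorem \ref{t:rank-up},
\[\ord_l\ind(\xi)\le\ord_l\per(\xi)+\lfloor\log_pr\rfloor\le\big(1+\lfloor\log_pr\rfloor\big)\ord_l\per(\xi).\]
This gives the upper bound. For large $r$, the integer $j=\lfloor\log_pr-2\log_p\log_pr-\log_pc\rfloor$ satisfies $j\ge1$ and $cj^2p^j\le r$. Theorem \ref{t:rank-down} then provides a semisimple group and a torus of rank at most $r$ with $d\ge j+1$.
\end{proof}

\end{document}
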